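\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\nov}{\mathbf{Nov}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\sfA}{\mathsf{A}}
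\newcommand{\sfO}{\mathsf{O}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfS}{\mathsf{S}}

\title{Syzygies of the operads of multi-indices, and homotopy Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Populated multi-indices form an operad, isomorphic to the Novikov operad. It is not Koszul, so Koszul duality does not give its minimal model. We prove that this model has finitely many generators in each degree: for $i\geq 2$, the $i$-th homology group of the bar construction vanishes in all arities $n\geq 2i$. We also prove that it is nonzero whenever $i+1\leq n\leq \frac{4i}{3}+1$. For the underlying nonsymmetric operad, which governs noncommutative Novikov algebras, we compute this homology completely: besides the two products, the minimal model has generators only in odd arities, in a single degree for each arity, and their number is twice a Catalan number. We deduce a complex of finite type for the Andr\'e--Quillen cohomology of Novikov algebras, and we find the multiplicity of the standard representation in all the syzygies.
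\end{abstract}

\textbf{\textit{AMS classification.}} 18M70 17D25 17A30 05C05

\tableofcontents

\section*{Introduction}

Novikov algebras come from the study of Hamiltonian operators and of Poisson brackets of hydrodynamic type \cite{GD,BN}. They are now also used for the multi-indices which replace rooted trees in the theory of singular stochastic PDEs \cite{BD}. Their product $\triangleleft$ is subject to two relations:
\begin{align*}
(a\triangleleft b)\triangleleft c-a\triangleleft(b\triangleleft c)&=(a\triangleleft c)\triangleleft b-a\triangleleft(c\triangleleft b),&
a\triangleleft(b\triangleleft c)&=b\triangleleft(a\triangleleft c).
\end{align*}
Dzhumadil'daev and L\"ofwall \cite{DL} realized the free Novikov algebras inside algebras of differential polynomials, with $a\triangleleft b=a'b$. Foissy \cite{Fo} describes their operad $\nov$ as the operad of populated noncommutative multi-indices, that is, of words $X_{i_1}\cdots X_{i_n}$ such that $i_1+\cdots+i_n=n-1$. If the actions of the symmetric groups are forgotten, the same words form a nonsymmetric operad $\nov^\pl$. It governs noncommutative Novikov algebras \cite{KS}, modelled on the products $a'b$ and $ab'$ of an associative differential algebra.

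The generators and relations of these two operads are therefore known. Their homotopy and deformation theories require the higher syzygies too. These are the homology groups $\Tor_i(n)$ and $\Tor_i^\pl(n)$ of the bar constructions, $n$ being the arity: $i=1$ gives the generators, $i=2$ the relations, $i=3$ the relations between relations, and so on. They generate the minimal model, so they are the operations of an algebra up to homotopy.

For a binary Koszul operad, all the syzygies lie on the diagonal $n=i+1$. Dzhumadil'daev \cite{Dz} computed this diagonal for $\nov$, and proved with generating series that $\nov$ is not Koszul. Dotsenko and Zhakhayev \cite{DZ} studied the Koszul property for its quotients. Kolesnikov, Li, Sheng and Xu \cite{KLSX} recently wrote down the cochain complex attached to the diagonal, as a first step towards a homotopy theory of Novikov algebras. On the nonsymmetric side, Loday \cite{Lo} proved that the operad of all associative differential algebras is Koszul, and Sartayev \cite{Sa} described the Koszul dual of $\nov^\pl$. As far as we know, nothing has been proved off the diagonal for $i\geq 3$ beyond what the generating series force. Even the finiteness of $\bigoplus_n\Tor_3(n)$ seems to be new.\\

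We study here the syzygies of all orders. For the Novikov operad, we prove in Theorems \ref{vanishing} and \ref{nonvanishing} that, for any $i\geq 2$,
\begin{align*}
\Tor_i(n)&=0\quad\mbox{if }n\geq 2i,&\Tor_i(n)&\neq 0\quad\mbox{if }i+1\leq n\leq \frac{4i}{3}+1.
\end{align*}
So a homotopy Novikov algebra has finitely many generating operations in each degree, and their greatest distance to the diagonal grows linearly with the degree. The first values of $\dim \Tor_i(n)$ follow:
\[\begin{array}{|c||c|c|c|c|c|}
\hline i\setminus n&2&3&4&5&6\\
\hline\hline 1&2&0&0&0&0\\
\hline 2&&6&0&0&0\\
\hline 3&&&20&20&0\\
\hline 4&&&&70&420\\
\hline 5&&&&&252\\
\hline\end{array}\]
For the nonsymmetric operad, we obtain all the syzygies (Theorem \ref{planar}). Apart from $\Tor_1^\pl(2)$, the only nonzero groups are the groups $\Tor^\pl_{k+1}(2k+1)$ with $k\geq 1$, and
\[\dim\Tor^\pl_{k+1}(2k+1)=\frac{2}{k}\binom{2k-2}{k-1}.\]
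In arities $3,5,7,9,11$, this gives $2,2,4,10,28$ operations, of respective degrees $1,2,3,4,5$.

The method is to forget the roots of the trees of the bar construction, by an integration by parts, and then to separate the legs which carry a derivative from those which do not. In the symmetric case, the homological degree is bounded below by the number of legs of each kind. In the nonsymmetric case, two adjacent legs of the same kind make the complex acyclic. The nonzero classes of the symmetric case are composites of a cocycle of arity $5$ and a cocycle of arity $2$, and we detect them on triangular matrices.

As an application, the Andr\'e--Quillen cohomology of any Novikov algebra is computed by a complex whose $i$-th term involves only the arities from $i+1$ to $2i-1$, for $i\geq2$ (Corollary \ref{AQ}). We also show that the multiplicities of the standard representations in the groups $\Tor_i(n)$ are the coefficients of an explicit rational series (Theorem \ref{standard}).

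In the symmetric case, the answer remains incomplete. We do not give all the dimensions, and we do not decide whether $\Tor_i(n)$ vanishes when $\frac{4i}{3}+1<n<2i$; the first such group is $\Tor_4(7)$. In both cases, we describe the generators of the minimal model, and not a formula for its differential.\\

Section 1 recalls the operads and their bar constructions. Section 2 introduces complexes of trees with three types of legs. The symmetric operad is treated in Section 3 and the nonsymmetric one in Section 4. The last section contains the applications.\\

\textbf{Notations}
\begin{enumerate}
\item The base field $\K$ has characteristic zero. The Catalan numbers are $\cat_k=\frac{1}{k+1}\binom{2k}{k}$.
\item For a chain complex $C$, we put $C[1]_i=C_{i-1}$.
\item For a nonnegatively graded complex $C$, we denote by $h(C)$ the least $i$ such that $H_i(C)\neq 0$, with $h(C)=\infty$ if $C$ is acyclic. Then $h(C\otimes C')=h(C)+h(C')$. If $C$ has a finite filtration whose quotients all satisfy $h\geq k$, then $h(C)\geq k$.
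\end{enumerate}

\section{Reminders}

\subsection{Populated multi-indices}

We write the multi-index $X_{i_1}\cdots X_{i_n}$ as the monomial $x_1^{i_1}\cdots x_n^{i_n}$; this is the usual symbol calculus, see for instance \cite{DMS}. By \cite{DL} and \cite[Proposition 2.19]{Fo}, $\nov(n)$ is the space of homogeneous polynomials of degree $n-1$ in $x_1,\ldots,x_n$. For $P\in \nov(n)$ and $Q\in\nov(k)$,
\begin{align}
\label{composition}
P\circ_j Q=P(x_1,\ldots,x_{j-1},x_j+\cdots+x_{j+k-1},x_{j+k},\ldots,x_{n+k-1})\,Q(x_j,\ldots,x_{j+k-1}).
\end{align}
The same spaces and compositions define $\nov^\pl$. The generating series of $\nov$ is
\[f(t)=\sum_{n=1}^\infty\binom{2n-2}{n-1}\frac{t^n}{n!}=t+t^2+t^3+\frac56t^4+\frac7{12}t^5+\frac7{20}t^6+\cdots\]
In a free commutative differential algebra, we give the $k$-th derivative of a generator the \emph{charge} $k-1$, and we extend the charge additively to products. The component of charge $-1$ is the free Novikov algebra. This remains true for graded generators, with the usual signs.

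\subsection{The bar construction}

For $n\geq 2$, the complex $\B\nov(n)$ is spanned by the rooted trees with leaves $1,\ldots,n$ in which each vertex has a number $k\geq2$ of inputs and is decorated by an element of $\nov(k)$. The degree is the number of vertices, and the differential is the signed sum of the contractions of the internal edges. We put
\[\Tor_i(n)=H_i(\B\nov(n)),\]
and $\B\nov(1)=\Tor_0(1)=\K$. Planar trees give in the same way $\B\nov^\pl(n)$ and $\Tor_i^\pl(n)$. These groups vanish for $i\geq n$. In both cases, the minimal model \cite{Ma} is freely generated by the groups of arity $n\geq2$, the $i$-th one being placed in degree $i-1$.

The dual complexes $\bfE(n)=\B\nov(n)^*$ form a dg operad, the cobar construction of the cooperad $\nov^*$. As a graded operad, $\bfE$ is freely generated by the spaces $\nov(n)^*$, $n\geq 2$, in cohomological degree $1$. We shall use the following facts. We refer to \cite[Chapters 6, 7 and 10]{LV} for the general theory, and to \cite{Dz} for the Koszul dual of $\nov$.

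\begin{prop}\label{reminders}
\begin{enumerate}
\item The dimension of $\Tor_{n-1}(n)$ is that of $\nov^!(n)$, namely $\binom{2n-2}{n-1}$.
\item The series $\displaystyle g(t)=\sum_{n,i}(-1)^i\dim\Tor_i(n)\frac{t^n}{n!}$ is the inverse of $f$ for the composition.
\item Let $M$ be a finite-dimensional superspace. Let $\delta$ be an odd derivation of the free Novikov superalgebra on $M^*$, without linear term, such that $\delta^2=0$. Then $M$, with the zero differential, is an $\bfE$-algebra: the generators of arity $n$ act by the transpose of the component $M^*\longrightarrow \nov(n)\otimes_{\sym_n}(M^*)^{\otimes n}$ of $\delta$.
\end{enumerate}
\end{prop}

\section{Complexes of trees with legs}

\subsection{Construction}

By a \emph{module} we mean a $\K[x]$-module $M=\bigoplus_{w\in \Z} M_w$, graded by a charge, with $xM_w\subseteq M_{w+1}$. On a tensor product, the charges add and $x$ acts by the Leibniz rule. We put $\overline{M}=M/xM$. We shall use three modules:
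\begin{align*}
F&=\K[x]e,\mbox{ with $e$ of charge $-1$},&Y&=xF,&V&=F/Y.
\end{align*}
They stand for an arbitrary input, an input differentiated at least once, and an input which is not differentiated. For any module $M$, the module $M\otimes F$ is freely generated by the subspace $M\otimes e$, and $M\otimes Y$ by the subspace $M\otimes xe$. Hence
\begin{align}
\label{elimination}
(\overline{M\otimes F})_w&\cong M_{w+1},&(\overline{M\otimes Y})_w&\cong M_w,&(\overline{M\otimes V})_w&\cong \overline{M}_{w+1}.
\end{align}

A \emph{family} is a finite set $S$ of \emph{legs}, each leg $p$ having a type $L_p\in\{F,Y,V\}$. We denote by $y(S)$ and $v(S)$ the numbers of legs of types $Y$ and $V$, and by $S\sqcup L$ the family obtained by adding one leg of type $L$. An $S$-tree is a finite unrooted tree with each leg of $S$ attached to one of its vertices. The \emph{flags} of a vertex $u$ are its legs and its half-edges. Half-edges have type $F$, and $M_u$ denotes the tensor product of the types of the flags of $u$.

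\begin{defi}
An ordinary vertex is a vertex $u$ with at least three flags, decorated by an element of $(\overline{M_u})_{-2}$.
\begin{enumerate}
\item For $|S|\geq 3$, the space $\calC(S)$ is spanned by the $S$-trees whose vertices are all ordinary.
\item For any $S$, the space $\calA_w(S)$ is spanned by the $S$-trees with one distinguished vertex $o$, which has any number of flags and is decorated by an element of $(M_o)_w$, all the other vertices being ordinary. The sum $\calA(S)=\bigoplus_w\calA_w(S)$ is a module, $x$ acting on the decoration of $o$.
\end{enumerate}
Trees are multilinear in their decorations and are oriented by an ordering of their edges, up to the signature. The degree is the number of ordinary vertices.
\end{defi}

In particular, $\calA(\emptyset)=\K$, in degree and charge $0$. The spaces $\calC(S)$ and $\calA_w(S)$ are finite-dimensional.

Let us define the contraction of an edge between a vertex $u$ and an ordinary vertex $u'$. We write $M_u=M\otimes F$ and $M_{u'}=M'\otimes F$, the last factors corresponding to this edge. By (\ref{elimination}), the decoration of $u'$ is an element $m'\in M'_{-1}$. We apply to the decoration of $u$ the module morphism
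\[M\otimes F\longrightarrow M\otimes M',\qquad m\otimes x^ke\longmapsto m\otimes x^km'.\]
If $u$ is ordinary too, with decoration $m\in M_{-1}$, the result is the class of $m\otimes m'$, so $u$ and $u'$ play the same role. If we root the tree at $o$, or at any vertex in the case of $\calC(S)$, contractions become compositions of module morphisms. So they commute, and their alternating sum is a differential on $\calC(S)$ and on $\calA(S)$. On $\calA(S)$, it commutes with $x$.

\begin{example}
Let $F^{n+1}$ be the family of legs $0,\ldots,n$, all of type $F$. Let us root the trees at the leg $0$, and remove the outgoing flag of each vertex with (\ref{elimination}). A vertex with $k$ inputs is then decorated by $(F^{\otimes k})_{-1}=\nov(k)$, and the contraction is (\ref{composition}). Therefore,
\[\calC(F^{n+1})\cong\B\nov(n).\]
This is the unrooted description of the bar construction of a cyclic operad \cite{GK}. The quotient by $x$ expresses integration by parts.
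\end{example}

\subsection{Exact sequences and a filtration}

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $|S|\geq 2$, then $\calC(S\sqcup Y)\cong \calA_{-2}(S)[1]$.
\item If $|S|\geq 2$, then $\calA_{-1}(S)$ is acyclic.
\item Let $S$ be a family with $|S|\geq 3$. The following sequence is exact:
\[0\longrightarrow \calC(S\sqcup Y)\longrightarrow \calC(S\sqcup F)\longrightarrow \calC(S\sqcup V)\longrightarrow 0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. We distinguish the vertex which carries the new leg, and we use (\ref{elimination}). All the types have charges $\geq -1$, so $(M_o)_{-2}\neq0$ forces $o$ to have at least two flags, as required.

2. The trees in which $o$ has at least two flags span a subcomplex. In the other trees, the only flag of $o$ is a half-edge, and $o$ is decorated by $e$. The contraction of this edge is a linear isomorphism from their span onto the subcomplex. So $\calA_{-1}(S)$ is the cone of an isomorphism.

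3. We fix a tree. Let $M$ be the tensor product of the types of the other flags of the vertex carrying the new leg. By the snake lemma, it suffices that $x$ be injective on $(M\otimes V)_{-3}$. If $M$ has a factor $F$ or $Y$, then $M\otimes V$ is free. Otherwise, the vertex has no half-edge, so it carries all the legs, and $M\otimes V$ is concentrated in charge $-|S|-1\leq -4$.
\end{proof}

Let us fix $p\in S$. For a tree of $\calA(S)$, we put $T=\{p\}$ if $p$ is attached to $o$. Otherwise, we denote by $T$ the set of legs of the branch at $o$ which contains $p$; then $|T|\geq 2$.

\begin{lemma}\label{filtration}
The integer $|T|$ defines an increasing filtration of the complex $\calA(S)$. Its quotients are direct sums of the complexes of modules
\begin{align}
\label{quot1}
&L_p\otimes \calA(S\setminus p),&&\calC(T\sqcup F)\otimes F\otimes \calA(S\setminus T)\qquad (p\in T\subseteq S,\ |T|\geq 2),
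\end{align}
where $\calC(T\sqcup F)$ has charge $0$ and is killed by $x$. If $L_p\neq V$, the corresponding quotients of $\overline{\calA(S)}_w$ are
\begin{align}
\label{quot2}
&\begin{cases}
\calA_w(S\setminus p)&\mbox{if }L_p=Y,\\
\calA_{w+1}(S\setminus p)&\mbox{if }L_p=F,
\end{cases}&&\calC(T\sqcup F)\otimes \calA_{w+1}(S\setminus T).
\end{align}
\end{lemma}

\begin{proof}
The contraction of the edge between $o$ and the branch of $p$ makes $T$ strictly smaller, since an ordinary vertex has at least three flags. The other contractions do not change $T$. Cutting this edge gives (\ref{quot1}). The action of $x$ does not change the tree, so the filtration splits as a filtration of modules. It therefore passes to the quotient by $x$, and (\ref{quot2}) follows from (\ref{elimination}).
\end{proof}

\section{Syzygies of the Novikov operad}

\subsection{The vanishing theorem}

We bound the homological degree first by the number of legs of type $Y$, and then by the number of legs of type $V$. The first bound uses the negative charges and the second one the nonnegative charges. The acyclicity in charge $-1$ keeps the two inductions apart.

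\begin{prop}\label{boundY}
Let $S$ be a family.
\begin{enumerate}
\item If $w\leq -1$, then $h(\calA_w(S))\geq y(S)$.
\item If $|S|\geq 3$, then $h(\calC(S))\geq y(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both items are trivial if $y(S)=0$. By Lemma \ref{basic}-1, the first item for families of $m$ legs implies the second one for families of $m+1$ legs. We prove the first item by induction on $|S|$.

Let us first assume that all the legs have type $Y$, which includes the case $S=\emptyset$. An ordinary vertex at maximal distance from $o$ would be decorated by $(Y^{\otimes k})_{-1}=0$. Without any ordinary vertex, the charge is nonnegative. So $\calA_w(S)=0$.

We can now assume that $S$ has a leg of type $Y$ and a leg $p$ of another type. If $w=-1$, Lemma \ref{basic}-2 applies. If $w\leq -2$, the components of charge $w$ of (\ref{quot1}) are direct sums of complexes
\begin{align*}
&\calA_{w'}(S\setminus p),&&\calC(T\sqcup F)\otimes\calA_{w'}(S\setminus T),&&\mbox{with }w'\leq w+1\leq -1.
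\end{align*}
The second one is zero if $T=S$. If $T\neq S$, the family $T\sqcup F$ has at most $|S|$ legs, so the second item is known for it. As $y(S\setminus p)=y(S)=y(T)+y(S\setminus T)$, all these complexes satisfy $h\geq y(S)$.
\end{proof}

\begin{prop}\label{boundV}
Let $S$ be a family.
\begin{enumerate}
\item If $|S|\geq 3$ and $S$ does not consist of three legs of types $V,V,Y$, then $h(\calC(S))\geq v(S)$.
\item If $w\geq 0$, then $h(\calA_w(S))\geq v(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
Both items are trivial if $v(S)=0$. If $S$ is nonempty and all its legs have type $V$, both complexes are zero. Indeed, an ordinary vertex with exactly one half-edge would be decorated by $(V^{\otimes k})_{-1}$ with $k\geq 2$, which is zero, and a tree without any edge only allows the charge $-|S|$. So we assume that $S$ has a leg $q$ of type $V$ and a leg $p$ of another type. We proceed by induction on $|S|$. Note that the families $T\sqcup F$ of Lemma \ref{filtration} have two legs which are not of type $V$, so they are never the exception of the first item.

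1. We put $S_1=S\setminus q$ and $S_0=S_1\setminus p$, and we distinguish the vertex which carries $q$. By (\ref{elimination}), $\calC(S)\cong C[1]$, where $C$ is the subcomplex of $\overline{\calA(S_1)}_{-1}$ spanned by the trees in which $o$ has at least two flags. These are the trees such that $T\neq S_1$. By (\ref{quot2}), $C$ has a filtration with quotients
\begin{align*}
&\calA_{-1}(S_0)\mbox{ or }\calA_0(S_0),&&\calC(T\sqcup F)\otimes \calA_0(S_1\setminus T)\qquad (T\neq S_1).
\end{align*}
We have to show that they satisfy $h\geq v(S_0)=v(S)-1$. As $|T\sqcup F|<|S|$, this follows from the induction hypothesis, except for $\calA_{-1}(S_0)$, which occurs when $L_p=Y$. This complex is acyclic if $|S_0|\geq 2$. If $|S_0|=1$, then $v(S_0)=0$, since the types of $S$ are not $V,V,Y$.

2. In any tree, $o$ carries $p$ or a half-edge, so $M_o$ is free. We obtain exact sequences
\[0\longrightarrow \calA_{w-1}(S)\stackrel{x}{\longrightarrow}\calA_w(S)\longrightarrow \overline{\calA(S)}_w\longrightarrow 0.\]
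Since $\calA_{-1}(S)$ is acyclic, it is enough to prove that $h(\overline{\calA(S)}_w)\geq v(S)$ for all $w\geq 0$. We use (\ref{quot2}). The term $T=S$ is zero, as $w+1>0$. In the other terms, $|T\sqcup F|\leq |S|$. The first item, now known for families of at most $|S|$ legs, and the induction hypothesis give the bound.
\end{proof}

\begin{theo}\label{vanishing}
If $n\geq 3$ and $n\geq 2i$, then $\Tor_i(n)=0$. In particular, the minimal model of the Novikov operad has finitely many generators in each degree.
\end{theo}

\begin{proof}
We apply Lemma \ref{basic}-3 to each of the $n+1\geq4$ legs. This gives a finite filtration of $\calC(F^{n+1})$, whose quotients are complexes $\calC(S)$ with $v(S)+y(S)=n+1$. By Propositions \ref{boundY} and \ref{boundV},
\[h(\calC(S))\geq \max(v(S),y(S))\geq \frac{n+1}{2}.\qedhere\]
\end{proof}

\begin{example}\label{lowarity}
The inversion of $f$ gives
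\[g(t)=t-2\frac{t^2}{2!}+6\frac{t^3}{3!}-20\frac{t^4}{4!}+50\frac{t^5}{5!}+168\frac{t^6}{6!}+\cdots\]
For each $n\leq 6$, Theorem \ref{vanishing} leaves at most one group off the diagonal. Proposition \ref{reminders} then gives the table of the introduction. In particular, $\dim\Tor_3(5)=70-50=20$.
\end{example}

\subsection{The syzygies of arity five}

We now look for simple cycles representing a nonzero element of $\Tor_3(5)$. Let $\calT\subseteq\B\nov(5)$ be spanned by the rooted trees decorated by monomials in which the leaves $3,4,5$ have positive exponents, and all the other inputs, leaves or internal edges, have exponent $0$. This is a subcomplex, as the contraction of an edge of exponent $0$ multiplies two monomials.

In such a tree, each vertex has an input of exponent $0$, so each subtree contains the leaf $1$ or the leaf $2$. The tree is therefore made of a \emph{center} and of three paths, possibly empty, going to the root $0$ and to the leaves $1$ and $2$. We call them the \emph{arms} $0$, $1$ and $2$. Counting degrees, we see that one leaf $k\in\{3,4,5\}$ is attached to the center with exponent $2$, and that the two others have exponent $1$. According to the value of $k$, the complex splits as $\calT=\calT^{(3)}\oplus\calT^{(4)}\oplus\calT^{(5)}$.

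\begin{lemma}\label{tripod}
Let $S_*$ be the family whose legs $0,1,2$ have type $V$ and whose legs $3,4,5$ have type $Y$. The natural map $H_3(\calT)\longrightarrow H_3(\calC(S_*))$ is surjective. Moreover, the cycles of degree $3$ of $\calT^{(5)}$ form a space of dimension $4$.
\end{lemma}

\begin{proof}
In a nonzero tree of $\calC(S_*)$, a vertex with exactly one half-edge carries a leg of type $V$. So the tree is again made of a center $u$ and of three arms, going to the legs $0,1,2$. A vertex of an arm carries a nonempty set of legs of type $Y$, and its space of decorations is one-dimensional. Let $\calD_w$ be the complex of these trees in which the center is decorated by $(M_u)_w$, graded by the total number of vertices. As $M_u$ is free, we have an exact sequence
\begin{align}
\label{Dsequence}
0\longrightarrow\calD_{-3}\stackrel{x}{\longrightarrow}\calD_{-2}\longrightarrow\calC(S_*)\longrightarrow 0.
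\end{align}
The space $(M_u)_{-3}$ is spanned by the tensor product $\mu$ of the generators. The space $(M_u)_{-2}$ has for basis the elements $x_\varphi\mu$, where $x$ acts only on the factor of a flag $\varphi$ whose type is not $V$.

Let $\sfS=\K[y_3,y_4,y_5]$, let $\sfP$ be the normalized bar resolution of the $\sfS$-module $\K$, and let $\B\sfS=\K\otimes_\sfS\sfP$. The homology of $\B\sfS$ is an exterior algebra, on which the homological degree and the polynomial degree agree. We record the legs of type $Y$ of each vertex as a monomial of $\sfS$. This identifies $\calD_{-3}$ with the multilinear part of
\[(\sfP\otimes_\sfS\sfP\otimes_\sfS\sfP)[1]\simeq(\B\sfS\otimes\B\sfS)[1],\]
with one factor $\sfP$ for each arm. So the homology of $\calD_{-3}$ is concentrated in degree $4$.

In $\calD_{-2}$, the terms where $\varphi$ is a leg span a copy of $\calT$, whose map to $\calC(S_*)$ is the natural one. In the other terms, $\varphi$ is the first half-edge of one of the arms. Modulo $\calT$, the contraction of this edge moves $\varphi$ to the next half-edge of the arm, and gives $0$ if the arm becomes empty. So $\calD_{-2}/\calT$ is the sum of three copies of the multilinear part of
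\[\big((\sfP/\sfS)\otimes_\sfS\sfP\otimes_\sfS\sfP\big)[1]\simeq\big((\B\sfS/\K)\otimes\B\sfS\big)[1].\]
Its homology is also concentrated in degree $4$. With (\ref{Dsequence}), this shows that both maps $H_3(\calT)\longrightarrow H_3(\calD_{-2})\longrightarrow H_3(\calC(S_*))$ are surjective.

Finally, $\calT^{(5)}$ is the part of multidegree $y_3y_4$ of $(\sfP\otimes_\sfS\sfP\otimes_\sfS\sfP)[1]$. Its top degree is $3$, and its homology in this degree has dimension $2^2=4$.
\end{proof}

\begin{prop}\label{nonzero}
The map $H_3(\calT^{(5)})\longrightarrow \Tor_3(5)$ is nonzero.
\end{prop}

\begin{proof}
The group $\sym_6$ acts on $\calC(F^6)$ by permuting the legs. For each $3$-element subset $J$ of $\{0,\ldots,5\}$, let $\calT_J$ be the image of $\calT$ by a permutation sending $\{3,4,5\}$ to $J$. We say that $J$ is compatible with a family $S$ on these six legs if it contains all the legs of type $Y$ and no leg of type $V$. There is then a natural map $\calT_J\longrightarrow \calC(S)$.

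We claim that $H_3(\calC(S))$ is spanned by the images of the spaces $H_3(\calT_J)$, for $J$ compatible with $S$. We proceed by induction on the number of legs of type $F$. If there is none, either $v(S)=y(S)=3$ and Lemma \ref{tripod} applies, or $H_3(\calC(S))=0$ by Propositions \ref{boundY} and \ref{boundV}. If $S=S'\sqcup F$, we use the exact sequence
\[H_3(\calC(S'\sqcup Y))\longrightarrow H_3(\calC(S))\longrightarrow H_3(\calC(S'\sqcup V)).\]
A set $J$ compatible with $S'\sqcup Y$ or with $S'\sqcup V$ is compatible with $S$, and the natural maps commute with those of the sequence. The claim follows.

For $S=F^6$, we have $H_3(\calC(S))\neq0$ by Example \ref{lowarity}. So one of the spaces $H_3(\calT_J)$ has a nonzero image. By symmetry, the same holds for $H_3(\calT)$, and then for $H_3(\calT^{(5)})$.
\end{proof}

\subsection{The nonvanishing theorem}

Let $\mathfrak{h}$ and $\mathfrak{n}$ be the Lie algebras of diagonal and of strictly upper triangular matrices of size $r\geq 3$. We consider the superspace $M=\mathfrak{h}\oplus\mathfrak{n}\oplus\K U$, where $\mathfrak{h}\oplus\mathfrak{n}$ is odd and $U$ is even. Let $\eta$ and $z$ be the generic elements of $\mathfrak{h}$ and $\mathfrak{n}$, whose entries are the odd coordinates of $M$, and let $u$ be the even coordinate. On the free supercommutative differential algebra on $M^*$, we define an odd derivation $\delta$, commuting with $a\mapsto a'$, by
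\begin{align*}
\delta u&=0,&\delta\eta&=0,&\delta z&=[\eta',z]+\frac12u''[z,z].
\end{align*}
It preserves the charge, so it restricts to the free Novikov superalgebra. Moreover,
\[\delta^2z=-[\eta',[\eta',z]]+u''\Big([[\eta',z],z]-\frac12[\eta',[z,z]]\Big)+\frac12(u'')^2[[z,z],z]=0,\]
by the Jacobi identity and the commutativity of $\mathfrak{h}$. By Proposition \ref{reminders}-3, $M$ is an $\bfE$-algebra. Its differential is zero, so the coboundaries of $\bfE$ act by zero. Up to nonzero scalars and permutations of the inputs, the only nonzero actions of the generators dual to monomials are
\begin{align}
\label{actions}
(x_2)^*(Z,H)&=[H,Z],&(x_3^2)^*(Z,Z',U)&=[Z,Z'],&&Z,Z'\in\mathfrak{n},\ H\in\mathfrak{h}.
\end{align}

\begin{lemma}\label{cocycle}
There exists a cocycle $c\in\bfE(5)$ of degree $3$ with the following property. If $Z_1,Z_2\in\mathfrak{n}$ are root vectors whose roots $\alpha_1,\alpha_2$ are linearly independent, there exist $H,H'\in\mathfrak{h}$ such that $c(Z_1,Z_2,H,H',U)=[Z_1,Z_2]$.
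\end{lemma}

\begin{proof}
The component of degree $3$ of $\bfE(5)$ has a basis dual to the trees with three vertices decorated by monomials. By (\ref{actions}), only the trees of $\calT^{(5)}$ can give a nonzero value on $(Z_1,Z_2,H,H',U)$. This value is a nonzero constant times $\alpha_j(H)\alpha_k(H')[Z_1,Z_2]$, where $j$ and $k$ are the arms carrying the leaves $3$ and $4$, and $\alpha_0=\alpha_1+\alpha_2$. Hence, for any $\phi\in\bfE(5)$ of degree $3$,
\[\phi(Z_1,Z_2,H,H',U)=\sum_{j,k\in\{1,2\}}\langle\phi,\gamma_{jk}\rangle\,\alpha_j(H)\alpha_k(H')\,[Z_1,Z_2].\]
Here $\gamma_{jk}\in\calT^{(5)}$ does not depend on the matrices. It is a combination, with nonzero coefficients, of the trees whose leaf $3$ lies on the arm $j$ or $0$, and whose leaf $4$ lies on the arm $k$ or $0$.

The four chains $\gamma_{jk}$ are linearly independent, as we see on the trees whose arm $0$ is empty. They are cycles: the left side vanishes when $\phi$ is a coboundary, we can take $[Z_1,Z_2]\neq 0$, and the four functions $\alpha_j(H)\alpha_k(H')$ are linearly independent. By Lemma \ref{tripod}, they span the cycles of degree $3$ of $\calT^{(5)}$. By Proposition \ref{nonzero}, one of them is not a boundary in $\B\nov(5)$, so it has a nonzero pairing with a cocycle $c$. The bilinear form $\sum\langle c,\gamma_{jk}\rangle\alpha_j(H)\alpha_k(H')$ is then nonzero, and it takes the value $1$.
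\end{proof}

\begin{theo}\label{nonvanishing}
If $i\geq1$ and $i+1\leq n\leq \frac{4i}{3}+1$, then $\Tor_i(n)\neq 0$.
\end{theo}

\begin{proof}
The integers $k=n-1-i$ and $l=4i-3(n-1)$ are nonnegative. The element $b=(x_2)^*$ of $\bfE(2)$ is a cocycle, and so is
\[\phi=\underbrace{b\circ_1\cdots\circ_1b}_{l}\circ_1\underbrace{c\circ_1\cdots\circ_1c}_{k}.\]
Its arity is $4k+l+1=n$ and its degree is $3k+l=i$. We take $r=k+3$ and we denote by $E_{p,q}$ the elementary matrices. By Lemma \ref{cocycle}, with suitable values of its other inputs, $c$ sends $E_{1,j}$ to $[E_{1,j},E_{j,j+1}]=E_{1,j+1}$. With a suitable second input, $b$ fixes $E_{1,k+2}$. So $\phi$ sends $E_{1,2}$ to $\pm E_{1,k+2}$, for suitable values of its other inputs. It acts nontrivially on $M$, hence it is not a coboundary.
\end{proof}

\section{Syzygies of the nonsymmetric operad}

For a word $W$ in the letters $F,Y,V$, we denote by $\calC^\pl(W)$ the subcomplex of $\calC(W)$ spanned by the trees which can be drawn in a disk, with the legs on the boundary in the order given by $W$. Up to isomorphism, it depends only on the class of $W$ under rotation, and
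\[\calC^\pl(F^{n+1})\cong\B\nov^\pl(n).\]
Lemma \ref{basic}-3 was proved tree by tree, so it holds for $\calC^\pl$.

\subsection{An algebra of lattice paths}

Let $\calA^\pl(W)\subseteq\calA(W)$ be spanned by the trees such that, for each edge, the legs separated from $o$ by this edge form an interval of $W$. We put
\[\sfA=\bigoplus_W\calA^\pl(W),\]
where $W$ runs over the words in $F$ and $Y$ only. Merging the distinguished vertices of two trees makes $\sfA$ a dg associative algebra, graded by words, and $x$ is a derivation of it. As a graded algebra, $\sfA$ is free on the span of the trees in which $o$ has exactly one flag. This span is the free module on
\[G=\K e_F\oplus\K e_Y\oplus\bigoplus_{|W|\geq2}\calC^\pl(FW),\]
where $e_F$ and $e_Y$ are the generators of the two legs. The element $e_Y$ has charge $0$, and the other summands have charge $-1$.

Let $\sfO=\sfA[s]$ be the Ore extension defined by $s\alpha-\alpha s=x\alpha$. The element $s$ is a cycle of degree $0$, of charge $1$, and its word is empty. Comparing the universal properties, we see that $\sfO$ is the free graded associative algebra on $\K s\oplus G$. We denote by $\sfO_w$ its component of charge $w$, and by $\sfO_0^+$ the part of $\sfO_0$ whose word is nonempty.

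We fix a homogeneous basis of $G$. A monomial of $\sfO$ is then a lattice path, with steps of charge $1$, $0$ or $-1$, and we can use the classical first passage decompositions of such paths \cite{FS}. Let $\calR$ be spanned by the monomials of charge $-1$ whose proper prefixes all have nonnegative charge. Let $\calR'$ be defined in the same way with suffixes.

\begin{lemma}\label{paths}
The product induces isomorphisms
\begin{align*}
\sfO_{-1}&\cong\calR\otimes\sfO_0\cong\sfO_0\otimes\calR',&\sfO_{-2}&\cong\calR\otimes\sfO_{-1}\cong\sfO_{-1}\otimes_{\sfO_0}\sfO_{-1}.
\end{align*}
The graded algebra $\sfO_0$ is freely generated by $\K e_Y\oplus s\calR\oplus\calR's$.
\end{lemma}

\begin{proof}
A monomial of negative charge has a shortest prefix and a shortest suffix of charge $-1$. This gives the isomorphisms. A monomial of charge $0$ factors uniquely into nonempty monomials of charge $0$ without any proper nonempty prefix of charge $0$. Such a factor is $e_Y$, or all its proper nonempty prefixes have positive charge, or they all have negative charge. In the second case, it belongs to $s\calR$. In the third one, its proper nonempty suffixes have positive charge, and it belongs to $\calR's$. Conversely, all the monomials of $s\calR$ and of $\calR's$ are such factors.
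\end{proof}

\begin{lemma}\label{bars}
Let $\B\sfO_0=\bigoplus_{k\geq0}(\sfO_0^+[1])^{\otimes k}$. If we sum over the nonempty words $W$ in $F$ and $Y$, we obtain, with the usual bar differentials,
\begin{align*}
\bigoplus\calC^\pl(FWF)&\cong\B\sfO_0/\K,&\bigoplus\calC^\pl(YWF)&\cong\sfO_{-1}[1]\otimes\B\sfO_0,\\
\bigoplus\calC^\pl(FWY)&\cong\B\sfO_0\otimes\sfO_{-1}[1],&\bigoplus\calC^\pl(YWY)&\cong\sfO_{-2}[1]\oplus\big(\sfO_{-1}[1]\otimes\B\sfO_0\otimes\sfO_{-1}[1]\big).
\end{align*}
The last complex is the shifted cone of the product map $\sfO_{-1}\otimes\B\sfO_0\otimes\sfO_{-1}\longrightarrow\sfO_{-2}$. The inclusion $Y\subseteq F$ at the first leg multiplies the first factor by $-s$ on the left. At the last leg, it multiplies the last factor by $s$ on the right.
\end{lemma}

\begin{proof}
Let us consider the path from the first leg to the last one. These legs are adjacent on the circle, so the rest of the tree lies on one side of the path. A vertex of the path, with the branches growing from it, is an element of $(\overline{L\otimes\sfA\otimes L'})_{-2}$ whose word is nonempty. Here $L,L'\in\{F,Y\}$ are the types of its two flags on the path. Let $\ell,\ell'$ be their generators. The map
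\[x^j\ell\otimes\alpha\otimes x^k\ell'\longmapsto(-s)^j\alpha s^k\]
vanishes on the image of $x$, since $-s\alpha+x\alpha+\alpha s=0$. By (\ref{elimination}), it induces a bijection from $\overline{L\otimes\sfA\otimes L'}$ to $\sfO$. The charge $-2$ corresponds to $\sfO_0$, $\sfO_{-1}$ or $\sfO_{-2}$, according to whether none, one or both of $L,L'$ are equal to $Y$.

For two consecutive vertices of the path, we can choose representatives with no power of $x$ on their common edge. They correspond to $(-s)^j\alpha$ and $\beta s^k$, and the contraction of the edge gives $(-s)^j\alpha\beta s^k$, which is their product. The contractions of the edges outside the path give the differential of $\sfO$. The last two assertions follow from the formula above.
\end{proof}

\subsection{Adjacent legs of the same type}

We give $\calR$ and $\calR'$ the differentials of the quotients $\sfO_{-1}/\sfO_{-1}\sfO_0^+$ and $\sfO_{-1}/\sfO_0^+\sfO_{-1}$. We denote by $\calR(W)$ and $\calR'(W)$ their components of word $W$.

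\begin{prop}\label{splitting}
Let $W$ be a nonempty word in $F$ and $Y$. Then $\calC^\pl(YWY)$ is acyclic, and $\calC^\pl(YWF)$ is quasi-isomorphic to $\calR(W)[1]$. If $W$ is not the one-letter word $Y$, the natural map
\[\calC^\pl(YWF)\oplus\calC^\pl(FWY)\longrightarrow\calC^\pl(FWF)\]
is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{paths}, $\sfO_0$ is a free graded algebra, and $\sfO_{-1}$ is free over it on both sides. Let us first ignore the internal differential of $\sfO$ in Lemma \ref{bars}. Then the fourth complex is acyclic. The projections of the first three onto
\begin{align*}
&\big(\sfO_0^+/(\sfO_0^+)^2\big)[1],&&\calR[1],&&\calR'[1],
\end{align*}
which kill the tensors of length at least $2$, are quasi-isomorphisms. These projections also commute with the internal differential. For each word, the complexes are finite-dimensional double complexes, so the same conclusions hold for the total differential.

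Through these projections, the natural map becomes $(\rho,\rho')\mapsto-s\rho+\rho's$. By Lemma \ref{paths}, it is injective, with cokernel $\K e_Y$.
\end{proof}

\begin{prop}\label{adjacent}
Let $W$ be a word in $F,Y,V$ of length at least $2$. Then $\calC^\pl(YWY)$ and $\calC^\pl(VWV)$ are acyclic.
\end{prop}

\begin{proof}
By Lemma \ref{basic}-3 and an induction on the number of letters $V$ of $W$, we can assume that $W$ is a word in $F$ and $Y$. Then $\calC^\pl(YWY)$ is acyclic by Proposition \ref{splitting}. Let us consider the maps
\[\calC^\pl(YWF)\longrightarrow\calC^\pl(YWV)\longrightarrow\calC^\pl(FWV)=\calC^\pl(FWF)/\calC^\pl(FWY).\]
The first one is surjective with kernel $\calC^\pl(YWY)$, so it is a quasi-isomorphism. The composite is a quasi-isomorphism by Proposition \ref{splitting}. So the second map is one too. It is injective, with cokernel $\calC^\pl(VWV)$.
\end{proof}

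\begin{cor}\label{even}
If $n\geq 4$ is even, then $\B\nov^\pl(n)$ is acyclic.
\end{cor}

\begin{proof}
By Lemma \ref{basic}-3, $\calC^\pl(F^{n+1})$ has a finite filtration whose quotients correspond to the words of length $n+1$ in $Y$ and $V$. As $n+1$ is odd, each of them has two equal letters which are cyclically adjacent. Proposition \ref{adjacent} applies after a rotation.
\end{proof}

\subsection{The generators of the minimal model}

\begin{theo}\label{planar}
We have $\dim\Tor_1^\pl(2)=2$ and, for any $k\geq 1$,
\[\dim\Tor_{k+1}^\pl(2k+1)=2\,\cat_{k-1}.\]
All the other groups $\Tor_i^\pl(n)$ with $n\geq 2$ are zero.
\end{theo}

\begin{proof}
We put $\calR(n)=\calR(F^n)$. The words $YF^nF$ and $FF^nY$ differ by a rotation, so Proposition \ref{splitting} gives, for any $n\geq1$,
\begin{align}
\label{double}
\Tor_{i+1}^\pl(n+1)\cong H_i(\calR(n))\oplus H_i(\calR(n)).
\end{align}
We have $\calR(1)=\K e_F$. By Corollary \ref{even} and (\ref{double}), $\calR(n)$ is acyclic if $n\geq3$ is odd. It remains to prove that the homology of $\calR(2k)$ is concentrated in degree $k$, with dimension $\cat_{k-1}$.

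Let $n\geq 2$. A monomial of $\calR(n)$ does not contain $e_Y$. So it is a single letter of $G$, or it has a unique expression $s\rho_1\rho_2$, where $\rho_1,\rho_2$ are monomials of $\calR$. The monomials of the second kind span a subcomplex $\calR_2(n)$, namely the image of $s\sfO_{-2}$. The differential of a letter of $G$ is its differential in $\calC^\pl(F^{n+1})$, plus monomials having at least two letters in $G$. We obtain an exact sequence
\begin{align}
\label{Rsequence}
0\longrightarrow\calR_2(n)\longrightarrow\calR(n)\longrightarrow\B\nov^\pl(n)\longrightarrow0.
\end{align}
Let us filter $\calR_2(n)$ by the length $j$ of the word of $\rho_1$. In $s(d\rho_1)\rho_2$, the terms of $d\rho_1$ which lie in $\calR\sfO_0^+$ lower $j$. In $s\rho_1(d\rho_2)$, the terms of $d\rho_2$ which lie in $\calR\sfO_0^+$ give zero. So the quotients of this filtration are the complexes $\calR(j)\otimes\calR(n-j)$, for $0<j<n$.

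We now proceed by induction on $k$. The complex $\calR(2)$ is $\nov^\pl(2)\longrightarrow\K se_Fe_F$, and $x_1$ is sent to the class of $\pm(se_F-e_Fs)e_F$, which is $\pm se_Fe_F$. So its homology is one-dimensional, in degree $1$. If $k\geq2$, the last term of (\ref{Rsequence}) is acyclic for $n=2k$, by Corollary \ref{even}. If $j$ is odd, then $j$ or $2k-j$ is an odd integer $\geq3$, and $\calR(j)\otimes\calR(2k-j)$ is acyclic. If $j$ is even, the homology of this complex lies in degree $k$. So the homology of $\calR(2k)$ is concentrated in degree $k$, and its dimension is
\[\sum_{l=1}^{k-1}\cat_{l-1}\cat_{k-l-1}=\cat_{k-1}.\qedhere\]
\end{proof}

\begin{remark}
This agrees with the Euler characteristic. The series of $\nov^\pl$ is $t/\sqrt{1-4t}$, and its inverse is
\[t\sqrt{1+4t^2}-2t^2=t-2t^2+2t^3-2t^5+4t^7-10t^9+\cdots\]
\end{remark}

\begin{remark}
A noncommutative Novikov algebra up to homotopy thus has two products of degree $0$ and, for each $k\geq1$, exactly $2\cat_{k-1}$ generating operations of arity $2k+1$ and degree $k$. Comparing arities and degrees, we see that each tree in the differential of one of these operations has exactly two binary vertices.
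\end{remark}

\section{Some applications}

\subsection{Cohomology of Novikov algebras}

Let $N$ be a Novikov algebra and let $M$ be an $N$-module in the operadic sense. The Andr\'e--Quillen cohomology $H^i_{\mathrm{AQ}}(N,M)$ is the cohomology of the complex of derivations from a cofibrant resolution of $N$ to $M$, see \cite[Chapter 12]{LV}. It is indexed in such a way that $H^0_{\mathrm{AQ}}(N,M)$ is the space of derivations from $N$ to $M$.

\begin{cor}\label{AQ}
The groups $H^i_{\mathrm{AQ}}(N,M)$ are the cohomology groups of a complex such that
\begin{align*}
C^0&=\Hom(N,M),\qquad C^1=\Hom(N^{\otimes2},M),\\
C^i&=\bigoplus_{n=i+1}^{2i-1}\Hom\big(\Tor_i(n)\otimes_{\sym_n}N^{\otimes n},M\big)\quad\mbox{for }i\geq2.
\end{align*}
In particular, they are all finite-dimensional if $N$ and $M$ are. For a noncommutative Novikov algebra, the same holds with $C^1=\Hom(N^{\otimes2},M)^{2}$ and $C^i=\Hom(N^{\otimes(2i-1)},M)^{2\cat_{i-2}}$ for $i\geq2$.
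\end{cor}

\begin{proof}
The bar-cobar resolution of $N$ gives the complex $\prod_n\Hom(\B\nov(n)\otimes_{\sym_n}N^{\otimes n},M)$. Its differential is the transpose of that of $\B\nov$, plus a term which strictly increases $n$. We choose an $\sym_n$-equivariant deformation retraction of each $\B\nov(n)$ onto its homology, and we apply the homological perturbation lemma. The series which occur have finitely many nonzero terms in each arity, so they converge. Theorem \ref{vanishing} gives the form of the resulting complex. The nonsymmetric case is identical, with Theorem \ref{planar}.
\end{proof}

The complex of \cite{KLSX} consists of the summands $n=i+1$. If the product of $N$ and its actions on $M\neq 0$ are zero, both complexes have a zero differential. By Theorem \ref{nonvanishing}, they then have different cohomologies in each degree $i\geq3$, if $N$ and $M$ are finite-dimensional and $\dim N\geq i+2$.

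\subsection{The number of syzygies in a given arity}

The diagonal has dimension less than $4^n$ in arity $n$. The whole minimal model is much larger.

\begin{prop}
Let $J_0,J_1$ be the Bessel functions, and let $j$ be the first positive zero of $J_0$. Then
\[\limsup_{n\to\infty}\Big(\frac1{n!}\sum_i\dim\Tor_i(n)\Big)^{1/n}\geq\frac{2}{jJ_1(j)}=1.60\ldots\]
\end{prop}

\begin{proof}
In terms of modified Bessel functions, $f'(t)=e^{2t}I_0(2t)$ and $f(t)=te^{2t}(I_0(2t)-I_1(2t))$. For $t=\frac{\tau}{2}\sqrt{-1}$, this gives $4|f(t)|^2=\tau^2(J_0(\tau)^2+J_1(\tau)^2)$, whose derivative is $2\tau J_0(\tau)^2$. So $|f|\leq\rho=jJ_1(j)/2$ on the segment $0\leq \tau\leq j$, and $f'$ vanishes at its end. If the radius of convergence of $g$ were greater than $\rho$, the identity $g(f(t))=t$ would extend to a neighborhood of this segment, and $f'$ could not vanish there. We conclude with Proposition \ref{reminders}-2.
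\end{proof}

\subsection{The standard representation}

We finally compute two isotypic components of all the syzygies.

\begin{theo}\label{standard}
For $n\geq3$, the trivial representation of $\sym_n$ does not occur in any $\Tor_i(n)$. The multiplicity in $\Tor_i(n)$ of the standard representation, of dimension $n-1$, is the coefficient of $q^it^{n-1}$ in
\[P=\frac{(1+qt)(1+qt+q^2t^2)}{1-q^3t^4(1+qt)}.\]
\end{theo}

In particular, this multiplicity is $1$ if $(i,n)=(3k,4k+1)$, and it is $0$ if $n>\frac{4i}{3}+1$. So the upper limit in Theorem \ref{nonvanishing} cannot be improved with this representation.

\begin{proof}
\textit{First step.} Let $A$ be the free graded commutative differential algebra, with unit, on two generators $a$ and $b$ of degrees $0$ and $1$. We put $da=0$ and $db=aa'$, and we give $a$ and $b$ the weights $1$ and $2$. Let us compute the homology of $A$ in charges $\leq0$.

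In $A[a^{-1}]$, the derivation $D:\alpha\mapsto a\alpha'$ commutes with $d$, and $d(b/a)=a'$. By a triangular change of variables, $A[a^{-1}]$ is freely generated over $\K[a^{\pm1}]$ by the elements $D^k(b/a)$ and $D^k(a')$, $k\geq0$. So its homology is $\K[a^{\pm1}]$. As $b^2=0$, a monomial of $A[a^{-1}]$ which is not in $A$ has a nonnegative charge. Hence $H(A_{-k})=\K a^k$ for $k\geq1$.

In charge $0$, the quotient $A[a^{-1}]/A$ is $(b/a)\K[a',b']$, with the differential given up to sign by $b'\mapsto(a')^2$. Its homology has for basis $b/a$ and $a'b/a$. The long exact sequence shows that $H(A_0)$ is concentrated in degree $0$, with basis $1,a',(a')^2$.

\textit{Second step.} The algebra $\widetilde A=\bigoplus_n\calA(F^n)_{\sym_n}$ is the free graded commutative differential algebra on $\bigoplus_{n\geq1}\B\nov(n)_{\sym_n}$. By Lemma \ref{basic}-2 and the first step, $\widetilde A_{-1}$ and $A_{-1}$ are two quasi-free resolutions of the Novikov algebra $\K a$ with zero product. So there is a weight-preserving quasi-isomorphism $A_{-1}\longrightarrow\widetilde A_{-1}$. As both algebras are cofibrant, it induces a quasi-isomorphism between their complexes of generators. Therefore $\Tor_i(n)_{\sym_n}=0$ for $n\geq 3$. Filtering by the number of factors, we also see that its extension $A\longrightarrow\widetilde A$ is a quasi-isomorphism.

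We now cut the trees along the path from the root to the last leaf, as in the proof of Lemma \ref{bars}. This identifies $\bigoplus_{n\geq1}\B\nov(n)_{\sym_{n-1}}$ with the bar construction of the component of charge $0$ of the Ore extension $\widetilde A[s]$. This component is quasi-isomorphic to $\bigoplus_{k\geq0}A_{-k}s^k$. By the first step, its homology is an algebra $\Lambda$ concentrated in degree $0$. So $\Tor_i(n)_{\sym_{n-1}}$ is the part of weight $n-1$ of $\Tor_i^\Lambda(\K,\K)$. For $n\geq3$, its dimension is the multiplicity we are looking for.

\textit{Third step.} We put $L=a'$ and $R=as$. The algebra $\Lambda$ has for basis $1,L,L^2$ and the elements $R^k=a^ks^k$, $k\geq1$, with
\begin{align*}
LR&=0,&RL&=-L^2,&L^3&=0.
\end{align*}
This is a classical small example of a quadratic algebra which is not Koszul, see \cite{PP}. Its augmentation ideal is the direct sum of the right ideals $L\Lambda$ and $(R+L)\Lambda$. The right annihilators of $R+L$, of $L$ and of $R$ are respectively $L\Lambda$, $R\Lambda$ and $\K L^2$. These data give a minimal free resolution of $\K$.

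Let $P$ now denote the Poincar\'e series of $\K$, where $q$ records the degree and $t$ the weight. Let $P_{R+L}$, $P_L$, $P_R$ be those of $(R+L)\Lambda$, $L\Lambda$, $R\Lambda$, with their generators placed in weight $0$. We obtain
\begin{align*}
P&=1+qt(P_L+P_{R+L}),&P_{R+L}&=1+qtP_L,&P_L&=1+qtP_R,&P_R&=1+qt^2P.
\end{align*}
Hence $P=(1+qt)(1+qt+q^2t^2+q^3t^4P)$, which is the announced formula.
\end{proof}

\end{document}
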